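\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}
\newcommand{\BB}{\mathbb B}
\newcommand{\ii}{\mathrm i}
\newcommand{\gH}{\widehat\gamma_{\rm Hill}}
\newcommand{\pe}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{\bf The tail empirical process and change-point tests for
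Long Memory Stochastic Volatility time series at all intermediate levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a uniform reduction principle for the two-parameter tail empirical
process of Long Memory Stochastic Volatility time series with leverage. It holds
for every volatility function, every noise distribution and every intermediate
level. After finitely many Hermite terms are subtracted, the process converges to
a Brownian sheet that is independent of these terms. This removes the moment,
second-order and rate conditions from a theorem of Betken, Giraudo and Kulik, and
it covers the critical case. We then settle their conjecture on tail index
estimators and determine when their change-point tests are valid. For exponential
volatility, the test based on the Hill estimator is valid for every intermediate
sequence if the Hurst parameter is below $3/4$. Above $3/4$ it can reject a true
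hypothesis with probability tending to one.
\end{abstract}

\section{Introduction and motivation}

Financial returns have heavy tails, and their volatility is strongly persistent.
A test for a change in the tail must therefore tell such a change from a long
spell of high volatility. \cite{BGK}, abbreviated BGK below, studied tests of
this kind for Long Memory Stochastic Volatility (LMSV) time series. Their theory
covers the case in which so few extremes are used that long memory has no visible
effect. In this article we describe what happens for any intermediate number of
extremes.

\subsection{Tail index estimation and change-point problem}

Let $X_j$, $j\in\mathbb N$, be stationary with tail function $\bar F$. For levels
$u_n$ put $p_n=\bar F(u_n)$ and $k_n=np_n$. If $\bar F$ is regularly varying with
index $-\alpha$, then $\gamma=1/\alpha$ can be estimated from the first $\pe{nt}$
observations by
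\[
\widehat\gamma(t)=\frac{\sum_{j\le nt}\log(X_j/u_n)\1\{X_j>u_n\}}
{\sum_{j\le nt}\1\{X_j>u_n\}}
\qquad\text{or}\qquad
\gH(t)=\frac1{\pe{k_nt}}\sum_{i=1}^{\pe{k_nt}}
\log\frac{X_{\pe{nt}:\pe{nt}-i+1}}{X_{\pe{nt}:\pe{nt}-\pe{k_nt}}}.
\]
Here $X_{N:1}\le\dots\le X_{N:N}$ are the order statistics of $X_1,\dots,X_N$, and
an estimator is set to $0$ where it is undefined. The second estimator is the
sequential form of that of \cite{Hill}. The hypothesis of a constant tail index is
rejected for large values of
\[
\Gamma_n=\sup_{t_0\le t\le1}t\left|\frac{\widehat\gamma(t)}{\widehat\gamma(1)}-1\right|
\qquad\text{or}\qquad
\widetilde\Gamma_n=\sup_{t_0\le t\le1}t\left|\frac{\gH(t)}{\gH(1)}-1\right|.
\]
Such tests go back to \cite{QFP}; see \cite{Hoga} for $\beta$-mixing data.

BGK show that $\sqrt{k_n}\Gamma_n$ and $\sqrt{k_n}\widetilde\Gamma_n$ converge to
the supremum of the modulus of a Brownian bridge. They assume that $t_0>0$, that
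the bias is negligible, and that $k_n$ is small relative to the strength of the
memory. In Remark 2.9 (we use the numbering of the arXiv version) they conjecture
that the estimators keep the rate $\sqrt{k_n}$ and the Brownian limit for larger
$k_n$. For $\gH(1)$ with negligible bias this is known from \cite{KS} and
\cite{BIK}.

We prove the conjecture whenever the bias is negligible. Under the assumptions of
BGK alone it is false, and no deterministic centering repairs it. The reason is
that the bias itself fluctuates with the volatility. A constant bias cancels in
the test statistics but these fluctuations do not, and their size determines the
range of $k_n$ in which the tests are valid.

\subsection{Tail empirical process}

Both estimators are functionals of
\[
\widetilde T_n(s,t)=\frac1{k_n}\sum_{j\le nt}\1\{X_j>u_ns\},\qquad s>0,\ t\in[0,1].
\]
For LMSV series $X_j=\sigma(Y_j)\varepsilon_j$, \cite{KS} found that
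$\widetilde T_n(\cdot,1)$ has a Brownian limit at high levels and a Hermite limit
at lower levels. \cite{BIK} extended this to models with leverage, and Theorem 2.6
of BGK is the version in two parameters. The theorems of \cite{KS} and BGK require
regularly varying noise and $\E\sigma^{2\alpha+\delta}(Y_1)<\infty$. BGK also
assume second-order regular variation, a bias condition and
$\E\sigma^{-1}(Y_1)<\infty$. Neither theorem covers the boundary between the two
regimes. For long memory linear processes, which form a different class, see
\cite{SOS}.

Our main result, Theorem~\ref{thm:main}, needs none of these conditions. It is an
analogue for tails of the uniform reduction principle of \cite{DT} and of the
expansions of \cite{HH96}. It also covers heavy-tailed subordinated Gaussian
sequences, which \cite{KS} left open.

\subsection{Long Memory Stochastic Volatility model}

We use the version with leverage of the model of \cite{BCL}.

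\begin{definition}\label{def:model}
Let $(\varepsilon_j,\eta_j)$, $j\in\mathbb Z$, be independent, identically
distributed vectors with standard normal $\eta_j$. Let
$Y_j=\sum_{i\ge1}c_i\eta_{j-i}$ with $\sum_ic_i^2=1$, and suppose that
\[
\gamma_Y(i)=\Cov(Y_0,Y_i)\sim i^{-D}L_\gamma(i),\qquad i\to\infty,
\]
with $0<D<1$ and a slowly varying $L_\gamma>0$. For measurable $\sigma\ge0$ we
call $X_j=\sigma(Y_j)\varepsilon_j$ an LMSV time series with Hurst parameter
$H=1-D/2$.
\end{definition}

The dependence between $\varepsilon_j$ and $\eta_j$ is arbitrary, and
$\varepsilon_j$ need not be centered. With the Hermite polynomials $H_0=1$,
$H_1(y)=y$, $H_2(y)=y^2-1,\dots$, put
\[
S_q(N)=\sum_{j=1}^NH_q(Y_j),\qquad
d_{n,q}^2=q!\sum_{i,j=1}^n|\gamma_Y(i-j)|^q,\qquad
Z_{n,q}(t)=\frac{S_q(\pe{nt})}{d_{n,q}}.
\]
Let $q\ge1$. Since $\gamma_Y$ is ultimately positive,
$0\le d_{n,q}^2-\Var S_q(n)\le Cn$. The sequence $d_{n,q}$ is regularly varying
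with index $\max\{1-qD/2,1/2\}$, and $d_{n,q}^2/n$ is nondecreasing. If
$d_{n,q}^2/n\to\infty$, then $d_{n,q'}=o(d_{n,q})$ for $q'>q$.

The processes $Z_{n,q}$, $1\le q<1/D$, converge jointly to Hermite processes $Z_q$
with $\E Z_q(1)^2=1$, which are $q$-fold Wiener integrals of one white noise
\citep{DM,Taqqu,BT}. If $D=1/2$ and $\sum_i\gamma_Y(i)^2=\infty$, then $Z_{n,2}$
converges to a Brownian motion, again denoted by $Z_2$
\citep[Theorem $1'$]{BM}. Tightness follows in all cases from \eqref{eq:Smax}.

We write $\mathcal P_d$ for the $L^2$-closure of the polynomials of degree at most
$d$ in the $\eta_j$. The symbol $\Rightarrow$ denotes weak convergence for the
uniform norm. All limits are continuous, so this implies convergence in the
Skorohod space.

\subsection{Organisation of the paper}

Section~\ref{sec:main} contains the results, Section~\ref{sec:ex} two examples and
Section~\ref{sec:proofs} the proofs. Like \cite{KS} and BGK, we split the tail
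empirical process into a martingale and a long-range dependent part. The
difference is that we condition on a past that ends before the latest innovation
of $Y_j$. The Hermite expansion of the long-range dependent part then converges
geometrically, and hypercontractivity controls it uniformly in the level with no
moment condition. Hypercontractivity has been used for extremes of subordinated
Gaussian sequences by \cite{SH} (see also \cite{BD}), and for tightness in the
Breuer--Major theorem (see \cite{NN} and the references there). The martingale
part is handled by the product method of \cite{McL}, which we adapt to obtain
asymptotic independence under leverage. Auxiliary estimates are in the Appendix.

\section{Main results}\label{sec:main}

\subsection{Assumptions}

\begin{assumption}[Main Assumptions]\label{ass:main}
The series $X_j$ satisfies Definition~\ref{def:model}, and $p_n\to0$,
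$k_n\to\infty$.
\end{assumption}

Assumption~\ref{ass:main} is in force throughout. We fix an integer $m\ge2$ with
$(m+1)D>1$. The next conditions are imposed only where they are named.

\begin{assumption}[Technical Assumptions]
Let $\alpha>0$ and $\bar F_\varepsilon(x)=\PP(\varepsilon_1>x)$.
\begin{itemize}
\item[(R)] $\bar F$ is regularly varying with index $-\alpha$.
\item[(B)] $\bar F_\varepsilon$ is regularly varying with index $-\alpha$, and
$0<\E\sigma^{\alpha+\delta}(Y_1)<\infty$ for some $\delta>0$.
\item[(S)] $\bar F_\varepsilon$ is positive and locally absolutely continuous on
$(0,\infty)$, and $x\bar F_\varepsilon'(x)=(A(x)-\alpha)\bar F_\varepsilon(x)$
almost everywhere, with $A$ bounded. As $x\to\infty$,
$A(x)/A^*(x)\to a\in\mathbb R$, where $A^*>0$ tends to $0$ and is regularly
varying with index $-\rho\le0$. Moreover,
$0<\E\sigma^{\alpha+\rho+\delta}(Y_1)<\infty$ for some $\delta>0$.
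\item[(E)] $\bar F_\varepsilon$ is regularly varying with index $-\alpha$, and
$\sigma(y)=e^{\beta y}$ with $\beta\ne0$.
\end{itemize}
\end{assumption}

Each of (S) and (E) implies (B), and (B) implies (R) by the lemma of \cite{Br}.
Conditions (TA.1)--(TA.3) of BGK imply (S). Under (S) or (E), $\bar F$ is
continuous on $(0,\infty)$, so every sequence with $k_n\to\infty$ and $k_n/n\to0$
arises from some $u_n$. We write
\[
\bar F_q(x)=\E[H_q(Y_1)\1\{X_1>x\}],\qquad
\kappa_q(x)=\frac{\E[H_q(Y_1)\sigma^x(Y_1)]}{\E\sigma^x(Y_1)}.
\]

\subsection{Convergence of the tail empirical process}

Let $\zeta_j$ be independent uniform variables, independent of the model. Then
$U_j=\bar F(X_j)+\zeta_j(\bar F(X_j-)-\bar F(X_j))$ is uniform on $[0,1]$. Almost
surely $U_j$ avoids the countably many values that $\bar F$ takes on intervals of
constancy, and then $\1\{X_j>x\}=\1\{U_j<\bar F(x)\}$ for all $x$. Define
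\[
W_n(x,t)=\frac1{\sqrt{k_n}}\sum_{j\le nt}\Big(\1\{U_j<p_nx\}
-\sum_{q=0}^m\frac{\E[H_q(Y_1)\1\{U_1<p_nx\}]}{q!}H_q(Y_j)\Big).
\]
With this notation we have the identity
\begin{equation}\label{eq:identity}
\widetilde T_n(s,t)-\E\widetilde T_n(s,t)
=\frac1{\sqrt{k_n}}W_n\Big(\frac{\bar F(u_ns)}{p_n},t\Big)
+\sum_{q=1}^m\frac{\bar F_q(u_ns)}{q!\,p_n}\,\frac{d_{n,q}}n\,Z_{n,q}(t).
\end{equation}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass:main} hold, let $R>0$ and $0\le\nu<1/2$, and let $B$ be a
standard Brownian sheet.
\begin{enumerate}
\item On $[0,R]\times[0,1]$, with $0/0=0$,
\[
\frac{W_n(x,t)}{(xt)^\nu}\Rightarrow\frac{B(x,t)}{(xt)^\nu}.
\]
\item Let $F_n$ be random vectors with entries in a fixed $\mathcal P_d$ that are
bounded in $L^2$ and converge in law to $F$. Then the two convergences hold
jointly, with $F$ independent of $B$. In particular,
$(W_n,(Z_{n,q})_{q<1/D})\Rightarrow(B,(Z_q)_{q<1/D})$, and $B$ is independent of
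the Hermite processes.
\end{enumerate}
\end{theorem}

The range of $\nu$ is optimal, because $B(x,1)/\sqrt x$ is unbounded. The proof
does not use the product form of $X_j$: any measurable function of
$(Y_j,\varepsilon_j)$ is allowed. In the setting of BGK the theorem gives the
following.

\begin{corollary}\label{cor:breiman}
Assume (B). Let $r=\min\{q\ge1:\kappa_q(\alpha)\ne0\}$ satisfy $r<1/D$. Put
$a_n=(k_n^{-1/2}+d_{n,r}/n)^{-1}$, and suppose that
$a_nk_n^{-1/2}\to\lambda\in[0,1]$. Then
\begin{equation}\label{eq:tri}
a_n\big(\widetilde T_n-\E\widetilde T_n\big)(s,t)\Rightarrow
\lambda B(s^{-\alpha},t)+(1-\lambda)\frac{\kappa_r(\alpha)}{r!}s^{-\alpha}Z_r(t)
\end{equation}
on $[1,\infty]\times[0,1]$, with $B$ and $Z_r$ independent, if and only if
\begin{equation}\label{eq:low}
a_n\frac{d_{n,q}}n\sup_{s\ge1}\frac{|\bar F_q(u_ns)|}{p_n}\to0
\qquad\text{for }1\le q<r.
\end{equation}
\end{corollary}

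\begin{remark}
Condition \eqref{eq:low} is void if $r=1$, for instance if $\sigma$ is monotone and
not almost everywhere constant. It also holds under Assumption (H) of \cite{KS},
which makes its left-hand side vanish. Under the assumptions of BGK, with rate
function $\eta^*$, Proposition 2.8 of \cite{KS} and H\"older's inequality show that
the supremum in \eqref{eq:low} and $\sup_{s,t}|\E\widetilde T_n(s,t)-ts^{-\alpha}|$
are $O(\eta^*(u_n)+1/n)=o(1/a_n)$. So Theorem 2.6 of BGK is contained in the cases
$\lambda=0$ and $\lambda=1$. Note that $\sigma^\alpha(Y_1)$ may have infinite
variance in Corollary~\ref{cor:breiman}.
\end{remark}

\subsection{Convergence of the tail estimators}

Put
\[
\gamma_n=\E[\log(X_1/u_n)\mid X_1>u_n],\qquad
\BB_n(t)=\int_0^1W_n(x,t)\frac{dx}x-W_n(1,t).
\]
Since $\int_0^1(1+\log x)^2dx=1$, Theorem~\ref{thm:main} shows that $\BB_n$
converges to a standard Brownian motion $\BB$, independent of the $Z_q$. All
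remainder terms below are uniform in $t\in[0,1]$.

\begin{theorem}\label{thm:R}
Assume (R). Let $\xi_{n,q}=\Cov(\log X_1,H_q(Y_1)\mid X_1>u_n)$ and
$\lambda_{n,0}=\sqrt{k_n}\sum_{q=1}^m|\xi_{n,q}|d_{n,q}/n$. Then
\[
\sqrt{k_n}\,t(\widehat\gamma(t)-\gamma_n)=\gamma\BB_n(t)
+\sqrt{k_n}\sum_{q=1}^m\frac{\xi_{n,q}}{q!}\frac{d_{n,q}}nZ_{n,q}(t)
+o_P(1+\lambda_{n,0}).
\]
The left-hand side converges to $\gamma\BB$ if and only if $\lambda_{n,0}\to0$.
\end{theorem}

Under (S) we define
\begin{gather*}
\lambda_{n,q}=\sqrt{k_n}A^*(u_n)\frac{d_{n,q}}n\quad(q=1,2),\qquad
\mu=\frac{a\,\E\sigma^{\alpha+\rho}(Y_1)}{\alpha(\alpha+\rho)\E\sigma^\alpha(Y_1)},\\
v_1=\mu\big(\kappa_1(\alpha+\rho)-\kappa_1(\alpha)\big),\qquad
v_{\rm Hill}=\mu\Big(\kappa_1(\alpha+\rho)-\frac{\alpha+\rho}\alpha\kappa_1(\alpha)\Big).
\end{gather*}

\begin{theorem}\label{thm:S}
Assume (S). Then $\gamma_n-\gamma=(\mu+o(1))A^*(u_n)$, and
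\begin{align*}
\sqrt{k_n}\,t(\widehat\gamma(t)-\gamma_n)
&=\gamma\BB_n(t)+v_1\lambda_{n,1}Z_{n,1}(t)+o_P(1+\lambda_{n,1}),\\
\sqrt{k_n}\,t(\gH(t)-\gamma_n)
&=\gamma\BB_n(t)+v_{\rm Hill}\lambda_{n,1}Z_{n,1}(t)+o_P(1+\lambda_{n,1}).
\end{align*}
\end{theorem}

\begin{corollary}\label{cor:conj}
Assume (S). If $\sqrt{k_n}A^*(u_n)\to0$, then
$\sqrt{k_n}\,t(\widehat\gamma(t)-\gamma)\Rightarrow\gamma\BB(t)$ and
$\sqrt{k_n}\,t(\gH(t)-\gamma)\Rightarrow\gamma\BB(t)$ on $[0,1]$, for every $D$.
If $a\ne0$, the condition is necessary for each of the two convergences.
\end{corollary}

Under (E) we have $\kappa_q(x)=(\beta x)^q$, so $v_{\rm Hill}=0$. Indeed, a shift of
the $Y_j$ rescales the data, and the Hill estimator is scale invariant. What
matters is the sample variance of the $Y_j$. Accordingly, put
\[
Z_{n,*}(t)=Z_{n,2}(t)-\frac{d_{n,1}^2}{nd_{n,2}}\frac{Z_{n,1}(t)^2}t,\qquad
Z_*(t)=Z_2(t)-c_D\frac{Z_1(t)^2}t,\qquad
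c_D=\frac1{2-D}\sqrt{\frac{2(1-2D)}{1-D}},
\]
where $Z_*$ is needed only for $D\le1/2$.

\begin{theorem}\label{thm:E}
Assume (E).
\begin{enumerate}
\item We have
$\sqrt{k_n}\,t(\gH(t)-\gamma_n)=\gamma\BB_n(t)+o_P(1+\sqrt{k_n}d_{n,2}/n)$. If
$\sum_i\gamma_Y(i)^2<\infty$, the left-hand side therefore converges to
$\gamma\BB$ for every intermediate sequence $k_n$.
\item If (S) holds as well and $\sum_i\gamma_Y(i)^2=\infty$, then, with
$v_*=\mu\beta^2\rho(\alpha+\rho)/2$,
\[
\sqrt{k_n}\,t(\gH(t)-\gamma_n)
=\gamma\BB_n(t)+v_*\lambda_{n,2}Z_{n,*}(t)+o_P(1+\lambda_{n,2}),
\]
and $(\BB_n,Z_{n,*})\Rightarrow(\BB,Z_*)$ with independent components.
\end{enumerate}
\end{theorem}

\subsection{Asymptotic distribution of the test statistics}

Fix $t_0\in[0,1)$; the value $t_0=0$ is allowed. Write $f^\circ(t)=f(t)-tf(1)$ and
$\|f\|=\sup_{t_0\le t\le1}|f(t)|$. We call a test \emph{valid} if its statistic,
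multiplied by $\sqrt{k_n}$, converges in law to $\|\BB^\circ\|$.

\begin{corollary}\label{cor:test}
Let $(\Gamma,v,\lambda_n,Z)$ be one of the following:
\begin{itemize}
\item $(\Gamma_n,v_1,\lambda_{n,1},Z_1)$ or
$(\widetilde\Gamma_n,v_{\rm Hill},\lambda_{n,1},Z_1)$, under (S);
\item $(\widetilde\Gamma_n,v_*,\lambda_{n,2},Z_*)$, under (S), (E) and
$\sum_i\gamma_Y(i)^2=\infty$.
\end{itemize}
If $\lambda_n\to\lambda<\infty$, then
$\sqrt{k_n}\Gamma\Rightarrow\|\BB^\circ+\alpha v\lambda Z^\circ\|$, with $Z$
independent of $\BB$. If $v\ne0$, the test is valid if and only if
$\lambda_n\to0$, and $\lambda_n\to\infty$ implies $\sqrt{k_n}\Gamma\to\infty$ in
probability.
\end{corollary}

\begin{corollary}\label{cor:34}
Assume (E). If $\sum_i\gamma_Y(i)^2<\infty$, in particular if $H<3/4$, the test
based on $\widetilde\Gamma_n$ is valid for every intermediate sequence $k_n$. If
$\sum_i\gamma_Y(i)^2=\infty$, in particular if $H>3/4$, and (S) holds with
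$a\rho\ne0$, then $\sqrt{k_n}\widetilde\Gamma_n\to\infty$ in probability for some
intermediate sequence $k_n$.
\end{corollary}

The first assertion needs no second-order condition and no bias condition. When
$v=0$ in Corollary~\ref{cor:test}, the condition $\lambda_n\to0$ is sufficient, but
we do not claim that it is necessary. We do not treat alternatives, or $k_n$
proportional to $n$.

\section{Examples}\label{sec:ex}

\begin{example}[Exponential volatility]\label{ex:exp}
Assume (S) and (E) with $a\rho\ne0$, and let $k_n=n^x$ with $0<x<1$. Then
$A^*(u_n)=n^{-(1-x)\rho/\alpha+o(1)}$. Apart from the endpoint, the assumptions
under which BGK prove validity require $x<\min\{D,2\rho/(2\rho+\alpha)\}$. By
Corollaries~\ref{cor:test} and~\ref{cor:34}, the critical exponents are
\[
x=\frac{2\rho+\alpha D}{2\rho+\alpha}\quad\text{for }\Gamma_n,\qquad
x=\frac{2\rho+2\alpha D}{2\rho+\alpha}\quad\text{for }\widetilde\Gamma_n .
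\]
Below its critical exponent a test is valid. Above it, the test rejects the true
hypothesis with probability tending to one.

For instance, let $\sigma(y)=e^y$, let $Y$ be fractional Gaussian noise with
$H=0.9$, and let $\varepsilon_1$ be symmetric with
$\bar F_\varepsilon(y)=\frac12(1+y)^{-2}$ for $y\ge0$. Then $\alpha=2$,
$A(y)=2/(1+y)$ and $\rho=1$. The bound of BGK is $0.2$, and the critical exponents
are $0.6$ and $0.7$.

Now take $k_n=n^{3/4}$. Then $A(u_n)\asymp n^{-1/8}=o(d_{n,1}/n)$ and
$n/d_{n,1}\asymp n^{1/10}=o(\sqrt{k_n})$. So all assumptions of BGK hold, and we
are in the regime of their conjecture. However, $\lambda_{n,1}\asymp n^{3/20}$ and
$\lambda_{n,2}\asymp n^{1/20}$. Neither $Z_1(1)$ nor $Z_*(1)$ is constant, the
latter because $\Var(c_DZ_1(1)^2)=2c_D^2<1=\Var Z_2(1)$. By
Theorems~\ref{thm:S} and~\ref{thm:E}, there is no deterministic sequence $b_n$ for
which $\sqrt{k_n}(\widehat\gamma(1)-b_n)$ or $\sqrt{k_n}(\gH(1)-b_n)$ is tight.
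\end{example}

The simulations of BGK use $k_n$ proportional to $n$, so they lie outside our
setting, but they show the pattern of Corollary~\ref{cor:34}. For $\alpha=2.5$,
$k_n=0.2n$ and $n=300,500,1000$, the reported sizes are $0.087$, $0.075$, $0.068$
when $H=0.7$, and $0.169$, $0.177$, $0.207$ when $H=0.9$.

\begin{example}[Heavy-tailed volatility]\label{ex:sub}
Let $\varepsilon_j=1$ and $\sigma=\bar\Phi^{-1/\alpha}$, where $\bar\Phi$ is the
standard normal tail function. Then $\bar F(x)=x^{-\alpha}$ for $x\ge1$, so there
is no bias. Nevertheless, both $\widehat\gamma(1)$ and $\gH(1)$ are of the form
\begin{equation}\label{eq:sub}
\gamma+\frac\gamma{\sqrt{k_n}}\big(\BB_n(1)+o_P(1)\big)
+\frac{\gamma\,d_{n,1}}{n\sqrt{2\log(n/k_n)}}\big(Z_{n,1}(1)+o_P(1)\big).
\end{equation}
\cite{KS} asked whether the Hill estimator stays unaffected by long memory for
subordinated Gaussian sequences with infinite variance. By \eqref{eq:sub} it does
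not.
\end{example}

\section{Proofs}\label{sec:proofs}

We write $p=p_n$, $k=k_n$, $n_t=\pe{nt}$ and $\theta=D/4$. The constants $C$ do not
depend on $n$, $N$ or the intervals involved.

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Decomposition of the tail empirical process}

Let $\F_j$ be generated by $(\varepsilon_i,\eta_i,\zeta_i)$, $i\le j$. Let
$\ell=\min\{i:c_i\ne0\}$ and $\omega=(1-c_\ell^2)^{1/2}$. Since the $Y_j$ are
correlated, $0<\omega<1$. We have
\[
Y_j=c_\ell\eta_{j-\ell}+\omega\widetilde Y_j,
\]
where $\widetilde Y_j$ is standard normal and $\F_{j-\ell-1}$-measurable. For an
interval $I\subset[0,1]$ of length $|I|$, put $J_q(I)=\E[H_q(Y_1)\1\{U_1\in I\}]$
and
\[
h_I(Y_j)=\PP(U_j\in I\mid\F_{j-1}),\qquad
g_I(\widetilde Y_j)=\PP(U_j\in I\mid\F_{j-\ell-1}).
\]
We use the versions obtained by integrating out the independent variables; they
are measures in $I$. Mehler's formula gives, for all $I$ and $y$,
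\begin{equation}\label{eq:mehler}
\E[H_q(Y_j)\mid\F_{j-\ell-1}]=\omega^qH_q(\widetilde Y_j),\qquad
g_I(y)=\sum_{q\ge0}\frac{\omega^qJ_q(I)}{q!}H_q(y).
\end{equation}
Define
\[
G(I,N)=\sum_{j=1}^Ng_I(\widetilde Y_j),\quad
M(I,N)=\sum_{j=1}^N\1\{U_j\in I\}-G(I,N),\quad
L(I,N)=\sum_{q=0}^m\frac{J_q(I)}{q!}S_q(N),
\]
and $\mathcal R=M+(G-L)$. Then $W_n(x,t)=k^{-1/2}\mathcal R([0,px),n_t)$. The part
$M$ is a sum of two martingales. Their differences are $\1\{U_j\in I\}-h_I(Y_j)$,
for the filtration $(\F_j)$, and $h_I(Y_j)-g_I(\widetilde Y_j)$, for the
filtration $(\F_{j-\ell})$.

\subsubsection{The long-range dependent part}

Fix $b\in(2,4]$ with $\omega(b-1)<1$.

\begin{proposition}\label{prop:lrd}
There are random variables $\Xi_N$ with $\|\Xi_N\|_b\le C\sqrt N$ such that,
simultaneously for all intervals $I$,
\[
\max_{N'\le N}|G(I,N')-L(I,N')|\le|I|^{1-1/b}\,\Xi_N .
\]
\end{proposition}

\begin{proof}
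By \eqref{eq:mehler}, $G(I,N)-L(I,N)=\sum_{q\ge1}J_q(I)\Sigma_q(N)/q!$, where
\[
\Sigma_q(N)=\sum_{j=1}^N\big(\omega^qH_q(\widetilde Y_j)-H_q(Y_j)\big)\quad(q\le m),
\qquad
\Sigma_q(N)=\omega^q\sum_{j=1}^NH_q(\widetilde Y_j)\quad(q>m).
\]
By Lemma~\ref{lem:gauss}(a), the asserted inequality holds with
\[
\Xi_N=\sum_{q\ge1}\frac{(b-1)^{q/2}}{\sqrt{q!}}\max_{N'\le N}|\Sigma_q(N')|.
\]
For $q\le m$, $\Sigma_q$ is a martingale and $\|\Sigma_q(N)\|_2^2\le q!N$. The
autocorrelation of $\widetilde Y$ at lag $i\ge0$ is
$\omega^{-2}(\gamma_Y(i)-c_\ell c_{\ell+i})$, whose $(m+1)$-th power is absolutely
summable. Hence $\|\Sigma_q(N)\|_2\le C\omega^q\sqrt{q!N}$ for all $q\ge1$, with
$C$ independent of $q$. Since $\Sigma_q(N)\in\mathcal P_q$, \eqref{eq:hyper} and
Lemma~\ref{lem:gauss}(d) give
\[
\Big\|\max_{N'\le N}|\Sigma_q(N')|\Big\|_b\le C\omega^q(b-1)^{q/2}\sqrt{q!N}.
\]
Thus $\|\Xi_N\|_b\le C\sqrt N\sum_q(\omega(b-1))^q\le C\sqrt N$.
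\end{proof}

In particular, $W_n(x,t)=k^{-1/2}M([0,px),n_t)+O_P(p^{1/2-1/b})$ uniformly on
$[0,R]\times[0,1]$.

\subsubsection{The martingale part: Convergence of the finite dimensional distributions}

Fix $0=\tau_0<\dots<\tau_l\le1$ and step functions $\psi_1,\dots,\psi_l$ that
vanish outside $[0,R)$. Put $f_j=\psi_i(U_j/p)$ if $n_{\tau_{i-1}}<j\le n_{\tau_i}$,
and $f_j=0$ for all other $j\in\mathbb Z$. Let
\[
h_j=\E[f_j\mid\F_{j-1}],\qquad g_j=\E[f_j\mid\F_{j-\ell-1}],\qquad
\Delta_j=k^{-1/2}(f_j-h_j+h_{j+\ell}-g_{j+\ell}).
\]
The $\Delta_j$, $1-\ell\le j\le n$, are martingale differences for $(\F_j)$, and
$\sum_j\Delta_j=k^{-1/2}\sum_j(f_j-g_j)$. Every linear combination of values of
$k^{-1/2}M([0,px),n_t)$ has this form. The same combination of values of $B$ has
variance $\varsigma^2=\sum_i(\tau_i-\tau_{i-1})\int\psi_i^2$. The variables
$f_j,h_j,g_j$ are uniformly bounded and have $L^1$-norms $O(p)$. Therefore
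\begin{equation}\label{eq:Delta}
|\Delta_j|\le Ck^{-1/2},\qquad\|\Delta_j\|_{4/3}\le Ck^{-1/2}p^{3/4}.
\end{equation}

\begin{lemma}\label{lem:qv}
$\sum_j\Delta_j^2\to\varsigma^2$ in probability.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:gauss}(b) gives $\E g_j^2=o(p)$, uniformly in $j$. Next, write
\[
Y_{j+\ell}=\gamma_Y(\ell)Y_j+c_\ell\eta_j+Y''.
\]
The variable $Y''$ is a linear form in the $\eta_i$, $i<j$, and is uncorrelated
with $Y_j$. So it is independent of $(Y_j,\varepsilon_j,\eta_j,\zeta_j)$. It is not
zero: otherwise $\gamma_Y(i+\ell)=\gamma_Y(\ell)\gamma_Y(i)$ for all $i\ge0$,
whereas $\gamma_Y(i+\ell)/\gamma_Y(i)\to1$ and $|\gamma_Y(\ell)|\le\omega<1$. Since
$h_{j+\ell}$ is a function of $Y_{j+\ell}$, Lemma~\ref{lem:gauss}(b) yields
\[
\E|(f_j-h_j)h_{j+\ell}|\le\|f_j-h_j\|_2\,
\big\|\E\big[|h_{j+\ell}|\bigm|Y_j,\varepsilon_j,\eta_j,\zeta_j\big]\big\|_2=o(p).
\]
Expand $\Delta_j^2$ and apply the Cauchy--Schwarz inequality to the terms that
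contain $g_{j+\ell}$. This gives
\[
k\sum_j\Delta_j^2=\sum_j\big((f_j-h_j)^2+h_j^2\big)+o_P(k)
=\sum_j\big(f_j^2-2h_j(f_j-h_j)\big)+o_P(k).
\]
The sums $\sum_jh_j(f_j-h_j)$ and $\sum_j(f_j^2-\E[f_j^2\mid\F_{j-1}])$ are
martingales with variance $O(k)$. On the $i$-th block, $\E[f_j^2\mid\F_{j-1}]$ is a
bounded nonnegative function of $Y_j$ with mean $p\int\psi_i^2$. By
Lemma~\ref{lem:gauss}(c), $\sum_j\E[f_j^2\mid\F_{j-1}]=k\varsigma^2+o_P(k)$.
\end{proof}

\begin{lemma}\label{lem:fidi}
If $F_n\in\mathcal P_d$ is bounded in $L^2$, then
$\E\exp(\ii\sum_j\Delta_j+\ii F_n)-e^{-\varsigma^2/2}\,\E e^{\ii F_n}\to0$.
\end{lemma}

\begin{proof}
Let $\Delta_j'=\Delta_j\1\{\sum_{i<j}\Delta_i^2\le\varsigma^2+1\}$ and
$\Pi_j=\prod_{i\le j}(1+\ii\Delta_i')$. Then
$|\Pi_j|^2\le\exp(\sum_i\Delta_i'^2)\le C$. We have
$e^{\ii x}=(1+\ii x)\exp(-x^2/2+O(|x|^3))$ as $x\to0$. So Lemma~\ref{lem:qv} and
\eqref{eq:Delta} imply that
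$\exp(\ii\sum_j\Delta_j)-e^{-\varsigma^2/2}\Pi_n\to0$ in probability, and hence in
$L^1$. It remains to prove that $\E[(\Pi_n-1)e^{\ii F_n}]\to0$.

Put $\delta_j=\E[e^{\ii F_n}\mid\F_j]-\E[e^{\ii F_n}\mid\F_{j-1}]$. Since
$\Pi_n-1=\ii\sum_j\Pi_{j-1}\Delta_j'$ is a sum of martingale differences,
\[
\big|\E[(\Pi_n-1)e^{\ii F_n}]\big|=\Big|\sum_j\E[\Pi_{j-1}\Delta_j'\delta_j]\Big|
\le C\sum_j\|\Delta_j\|_{4/3}\|\delta_j\|_4
\le Cp^{1/4}\Big(\sum_j\|\delta_j\|_4^2\Big)^{1/2}.
\]
Let $F_n^{(j)}$ be $F_n$ with $\eta_j$ replaced by an independent copy. Then
$\delta_j=\E[e^{\ii F_n}-e^{\ii F_n^{(j)}}\mid\F_j]$, and \eqref{eq:hyper} gives
$\|\delta_j\|_4\le3^{d/2}\|F_n-F_n^{(j)}\|_2$. Expand $F_n$ in products of Hermite
polynomials of the $\eta_i$. Each product involves at most $d$ variables, so
$\sum_j\|F_n-F_n^{(j)}\|_2^2\le2d\,\E F_n^2$. The last display is therefore
$O(p^{1/4})$.
\end{proof}

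By the Cram\'er--Wold device, the finite dimensional distributions of $W_n$
converge to those of $B$, jointly with and independently of $F_n$.

\subsubsection{The martingale part: Tightness}

For $I=[x_0,x_1)\subset[0,1]$ let
$\mathcal R^*(I,N)=\sup_{x_0\le x\le x_1}\max_{N'\le N}|\mathcal R([x_0,x),N')|$.

\begin{lemma}\label{lem:max}
If $N|I|\ge1$, then $\|\mathcal R^*(I,N)\|_b\le C\sqrt{N|I|}$. For all $I$ and $N$,
$\E\mathcal R^*(I,N)\le C\sqrt{N|I|}$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:lrd} and $b>2$, it suffices to prove both bounds with $M$
in place of $\mathcal R$. If $N|I|<1$, the supremum is at most
$\sum_{j\le N}\1\{U_j\in I\}+G(I,N)$, which has mean $2N|I|\le2\sqrt{N|I|}$.

Let $N|I|\ge1$. The predictable quadratic variations of the two martingales in
$M(I,\cdot)$ are at most $\sum_{j\le N}h_I(Y_j)$ and $G(I,N)$. The first sum has
$L^2$-norm at most $CN|I|$ by Lemma~\ref{lem:gauss}(c). So has the second, because
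the two differ by a martingale with variance at most $N|I|$. For martingale
differences $e_j$, the Burkholder--Rosenthal inequality
\citep[Theorem 2.11]{HallHeyde} states that
\[
\E\max_{N'\le N}\Big|\sum_{j\le N'}e_j\Big|^4
\le C\,\E\Big(\sum_{j\le N}\E[e_j^2\mid\text{past}]\Big)^2+C\sum_{j\le N}\E e_j^4 .
\]
In both of our martingales $\E e_j^4\le2|I|$. Thus
\begin{equation}\label{eq:M4}
\Big\|\max_{N'\le N}|M(I,N')|\Big\|_4\le C\sqrt{N|I|}\qquad\text{whenever }N|I|\ge1.
\end{equation}

Choose $K$ with $2^K\le N|I|<2^{K+1}$. For $l=0,\dots,K$, divide $I$ into $2^l$ equal
cells, and let $M_l$ be the maximum of $|M(I',N')|$ over these cells $I'$ and over
$N'\le N$. By \eqref{eq:M4}, $\|M_l\|_4\le C2^{-l/4}\sqrt{N|I|}$. Each $[x_0,x)$ is a
disjoint union of at most one cell of each level and of a subinterval $I'$ of a
cell $I''$ of level $K$. Both the counting function and $G$ are nonnegative and
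monotone in their two arguments. Hence
\[
|M(I',N')|\le|M(I'',N)|+G(I'',N)\le M_K+G(I'',N).
\]
Since $|I''|<2/N$, Proposition~\ref{prop:lrd} and Lemma~\ref{lem:gauss}(a) give, for
all cells $I''$ at once,
\[
G(I'',N)\le2+CN^{-1+\theta/2}\sum_{q=1}^m|S_q(N)|+CN^{-1+1/b}\,\Xi_N .
\]
By \eqref{eq:Smax}, the right-hand side has $L^b$-norm at most
$C\le C\sqrt{N|I|}$. Summing the bounds for the $M_l$ finishes the proof.
\end{proof}

Cover $[0,R]\times[0,1]$ by $O(1/\delta)$ strips of width $\delta$ in the
$x$-direction, and likewise in the $t$-direction. By Lemma~\ref{lem:max} and
stationarity, for large $n$ the oscillation of $W_n$ across one strip has
$L^b$-norm at most $C\sqrt\delta$. The maximum over the strips thus has $L^b$-norm
at most $C\delta^{1/2-1/b}$. So $W_n$ is asymptotically equicontinuous, which
proves the theorem for $\nu=0$.

The second part of Lemma~\ref{lem:max} gives
\begin{equation}\label{eq:Wmax}
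\E\sup_{x'\le x,\,t'\le t}|W_n(x',t')|\le C\sqrt{xt},\qquad px\le1,\ t\le1.
\end{equation}
Summing over dyadic rectangles, we find that the supremum of $|W_n(x,t)|/(xt)^\nu$
over $\{\min(x,t)\le\delta\}$ has mean at most $C\delta^{1/2-\nu}$. The same bound
holds for $B$ by scaling. Off this set the weight is bounded and continuous, so the
theorem follows for every $\nu<1/2$. \qed

\subsection{Proof of Corollary~\ref{cor:breiman}}

Lemma~\ref{lem:breiman} gives $\bar F_q(x)/\bar F(x)\to\kappa_q(\alpha)$. Hence
$\bar F_q(u_ns)/p\to\kappa_q(\alpha)s^{-\alpha}$ uniformly in $s\ge1$. In
\eqref{eq:identity}, multiplied by $a_n$, the terms with $q>r$ are negligible
because $d_{n,q}=o(d_{n,r})$. The terms with $q<r$ are negligible under
\eqref{eq:low}. Theorem~\ref{thm:main} now yields \eqref{eq:tri}.

Conversely, assume \eqref{eq:tri}. Let $s_n\ge1$ be arbitrary; passing to a
subsequence, assume $s_n\to s\in[1,\infty]$. Evaluate \eqref{eq:identity} at
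$(s_n,1)$ and apply Lemma~\ref{lem:nocancel}. The variance of $a_n$ times the sum
over $q$ converges to the variance of the Hermite term in \eqref{eq:tri}. The
summands are orthogonal, and the one with $q=r$ already has this limiting variance.
So the variances of the summands with $q<r$ tend to $0$, which is \eqref{eq:low}.
\qed

\subsection{Proof of Theorems~\ref{thm:R}, \ref{thm:S} and \ref{thm:E}}

\subsubsection{Passage to the logarithmic scale}

Assume (R). Put $w_n=\log u_n$, $T_q(w)=\bar F_q(e^w)$ and
$\N_t(w)=\sum_{j\le nt}\1\{X_j>e^w\}$. For $z\in\mathbb R^m$ let
$T^z=T_0+\sum_{q=1}^mz_qT_q$. Further, let
\[
z_q(t)=\frac{S_q(n_t)}{q!\,n_t},\qquad V_n(y,t)=W_n\big(T_0(w_n+y)/p,\,t\big).
\]
Then, for $t\ge1/k$,
\begin{equation}\label{eq:N}
\N_t(w)=n_tT^{z(t)}(w)+\sqrt k\,V_n(w-w_n,t),
\end{equation}
and $\sup_{t\ge1/k}|z(t)|=O_P(p^\theta)$ by \eqref{eq:peel}.

Fix $y_0>0$. On $y\ge-y_0$ the ratio $T_0(w_n+y)/p$ converges uniformly to
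$e^{-\alpha y}$, and by Potter's bounds it is at most $Ce^{-\alpha y/2}$. By
Theorem~\ref{thm:main} with $\nu=1/4$, we have on this range
\begin{equation}\label{eq:V}
V_n(y,t)=W_n(e^{-\alpha y},t)+o_P(1),\qquad
|V_n(y,t)|\le O_P(1)\,e^{-\alpha y/8}t^{1/4},
\end{equation}
uniformly in $(y,t)$. Let $\widehat w_t=\inf\{w:\N_t(w)\le kt\}$ be the logarithm of
the random level of $\gH(t)$, and let $\widehat y_t=\widehat w_t-w_n$. Put
$\varpi_t=kt/\max\{\N_t(w_n),1\}$.

\begin{lemma}\label{lem:levels}
Assume (R). Then $\sup_{t\ge1/k}|\widehat y_t|$ and $\sup_t\varpi_t$ are $O_P(1)$.
For each $t_1>0$, $\sup_{t\ge t_1}(|\widehat y_t|+|\varpi_t-1|)=o_P(1)$. Moreover,
for $y_t=0$ and for $y_t=\widehat y_t$,
\begin{equation}\label{eq:BM}
\int_{y_t}^\infty V_n(y,t)\,dy-\gamma V_n(y_t,t)=\gamma\BB_n(t)+o_P(1),
\end{equation}
uniformly in $t\in[0,1]$ in the first case and in $t\in[1/k,1]$ in the second.
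\end{lemma}

\begin{proof}
Fix $y$. By Lemma~\ref{lem:gauss}(a), $|T_q(w_n+y)|\le Cp^{1-\theta/2}$. Hence
$n_tT^{z(t)}(w_n+y)/(kt)=e^{-\alpha y}+o_P(1)$ uniformly in $t\ge1/k$. For
$1\le\tau\le k$, apply \eqref{eq:Wmax} on the blocks $2^l\tau\le kt\le2^{l+1}\tau$.
With \eqref{eq:N} we obtain, for large $n$,
\[
\sup_{t\ge\tau/k}\Big|\frac{\N_t(w_n+y)}{kt}-e^{-\alpha y}\Big|\le o_P(1)+\Theta_n,
\qquad\E\Theta_n\le C\sqrt{e^{-\alpha y}/\tau},
\]
where $C$ does not depend on $y$ or $\tau$.

Note that $\widehat y_t\le y$ if and only if $\N_t(w_n+y)\le kt$. Taking $\tau=1$ and
letting $y\to\pm\infty$, Markov's inequality gives the bound on
$\sup|\widehat y_t|$. Taking $y=0$ and $\tau$ large, and using $\varpi_t\le\tau$ for
$t\le\tau/k$, gives the bound on $\sup\varpi_t$. The choice $\tau=kt_1$ gives the
second assertion.

For $t\ge t_1$, \eqref{eq:BM} follows from \eqref{eq:V}, asymptotic equicontinuity
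and the substitution $x=e^{-\alpha y}$. For $t\le t_1$, the left-hand side of
\eqref{eq:BM} and $\BB_n(t)$ are at most $O_P(1)t_1^{1/4}$, with $O_P(1)$ not
depending on $t_1$. Let $t_1\to0$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:R}}

By Karamata's theorem, $\gamma_n=p^{-1}\int_{w_n}^\infty T_0\to\gamma$. By Fubini's
theorem,
\begin{equation}\label{eq:xi}
\int_{w_n}^\infty T_q-\gamma_nT_q(w_n)=p\,\xi_{n,q}.
\end{equation}
If $\N_t(w_n)\ge1$, then $\widehat\gamma(t)=\int_{w_n}^\infty\N_t\,/\,\N_t(w_n)$.
Otherwise $\sqrt k\,t\gamma_n=\varpi_t\gamma_n/\sqrt k$, which is $o_P(1)$. Let
$F_n(t)=\sqrt k\sum_{q=1}^m\xi_{n,q}S_q(n_t)/(q!\,n)$. By \eqref{eq:N},
\eqref{eq:BM} and \eqref{eq:xi},
\begin{align}
\sqrt k\,t(\widehat\gamma(t)-\gamma_n)
&=\frac{\varpi_t}{\sqrt k}\Big(\int_{w_n}^\infty\N_t-\gamma_n\N_t(w_n)\Big)+o_P(1)
\notag\\
&=\varpi_t\big(\gamma\BB_n(t)+F_n(t)\big)+o_P(1).\label{eq:ratio}
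\end{align}
By \eqref{eq:Smax}, $\E\sup_{t\le t_1}|F_n(t)|\le C\lambda_{n,0}\sqrt{t_1}$. Treating
$t\le t_1$ and $t\ge t_1$ separately, we may replace $\varpi_t$ by $1$ at the cost
$o_P(1+\lambda_{n,0})$. This proves the expansion, and the sufficiency of
$\lambda_{n,0}\to0$.

Conversely, suppose that the left-hand side converges to $\gamma\BB$. By
\eqref{eq:ratio}, $\gamma\BB_n(1)+F_n(1)\Rightarrow\gamma\BB(1)$, so
$\E F_n(1)^2\to0$ by Lemma~\ref{lem:nocancel}. Thus
$k\xi_{n,q}^2\Var S_q(n)/n^2\to0$ for each $q$. By \eqref{eq:xi},
Lemma~\ref{lem:gauss}(a) and Potter's bounds, $|\xi_{n,q}|\le Cp^{-\theta/2}$, so
$k\xi_{n,q}^2/n\to0$ as well. Since $d_{n,q}^2\le\Var S_q(n)+Cn$, we obtain
$\lambda_{n,0}\to0$. \qed

\subsubsection{A random centering for the Hill estimator}

Assume (S) or (E). Define
\[
K_q=\alpha T_q+T_q',\qquad
\Lambda_q(w)=\alpha\int_w^\infty T_q-T_q(w)=\int_w^\infty K_q,\qquad
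\Lambda^z=\Lambda_0+\sum_{q=1}^mz_q\Lambda_q .
\]
In both cases $T_q/T_0\to\kappa_q(\alpha)$ by Lemma~\ref{lem:breiman}.

Under (S), Fubini's theorem shows that $T_q$ is locally absolutely continuous and
that we may take $K_q(w)=\E[H_q(Y_1)(A\bar F_\varepsilon)(e^w/\sigma(Y_1))]$.
Lemma~\ref{lem:breiman} and Karamata's theorem give, for all $q\ge0$ and
$w\to\infty$,
\begin{equation}\label{eq:KS}
\frac{\gamma K_q(w)}{A^*(e^w)T_0(w)}\to(\alpha+\rho)\mu\,\kappa_q(\alpha+\rho),\qquad
\frac{\gamma\Lambda_q(w)}{A^*(e^w)T_0(w)}\to\mu\,\kappa_q(\alpha+\rho).
\end{equation}
Under (E), $T_0(w)=\E\bar F_\varepsilon(e^{w-\beta Y_1})$ is the convolution of a
bounded function with a normal density. Differentiating the density and using
$\kappa_q(\alpha)=(\beta\alpha)^q$, we get for all $q\ge0$
\begin{equation}\label{eq:KE}
T_q=(-\beta)^qT_0^{(q)},\quad\Lambda_q=(-\beta)^q\Lambda_0^{(q)},\quad
T_0^{(q)}/T_0\to(-\alpha)^q,\quad\Lambda_0^{(q)}=o(T_0).
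\end{equation}

In both cases $K_q=o(T_0)$. Therefore, for $z$ in a fixed small ball and large $w$,
we have $T^z\ge T_0/2$ and
\begin{equation}\label{eq:vM}
(\log T^z)'(w)\to-\alpha\quad(w\to\infty),\qquad\text{uniformly in }z.
\end{equation}
So for large $n$ the equation $T^z(w)=p$ has a unique large solution $w(z)$, and
$|w(z)-w_n|\le C|z|$. Put
\begin{equation}\label{eq:H}
\mathcal H_n(z)=\frac1p\int_{w(z)}^\infty T^z=\gamma+\frac\gamma p\Lambda^z(w(z)),
\qquad\text{so that }\mathcal H_n(0)=\gamma_n .
\end{equation}

\begin{proposition}\label{prop:hill}
Under (S) or (E), $\sqrt k\,t\big(\gH(t)-\mathcal H_n(z(t))\big)=\gamma\BB_n(t)+o_P(1)$
uniformly in $t\in[1/k,1]$.
\end{proposition}

\begin{proof}
Write $z=z(t)$. We have $\N_t(\widehat w_t)\le\pe{kt}<\N_t(\widehat w_t-)$. Since
$T^z$ is continuous and $W_n$ is asymptotically equicontinuous, \eqref{eq:N} shows
that the jumps of $\N_t$ at $\widehat w_t$ are uniformly $o_P(\sqrt k)$. As
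$\pe{kt}=n_tp+O(1)$, it follows that
\[
n_t\big(T^z(\widehat w_t)-p\big)=-\sqrt k\,V_n(\widehat y_t,t)+o_P(\sqrt k).
\]
By \eqref{eq:vM} and Lemma~\ref{lem:levels},
$\int_{\widehat w_t}^{w(z)}T^z=(\gamma+o_P(1))(T^z(\widehat w_t)-p)$. Integrating
\eqref{eq:N}, we obtain
\begin{align*}
\pe{kt}\,\gH(t)=\int_{\widehat w_t}^\infty\N_t
&=n_tp\,\mathcal H_n(z)+n_t\int_{\widehat w_t}^{w(z)}T^z
+\sqrt k\int_{\widehat y_t}^\infty V_n(y,t)\,dy\\
&=\pe{kt}\,\mathcal H_n(z)+\sqrt k\big(\gamma\BB_n(t)+o_P(1)\big),
\end{align*}
where the last step is \eqref{eq:BM}. Finally, $kt/\pe{kt}$ is at most $2$ and tends
to $1$ uniformly on $t\ge t_1$, while $|\BB_n(t)|\le O_P(1)t_1^{1/4}$ on $t\le t_1$.
\end{proof}

On $t<1/k$, all terms in the expansions of $\gH$ in Theorems~\ref{thm:S}
and~\ref{thm:E} are negligible, by \eqref{eq:Wmax}, \eqref{eq:Smax} and
\eqref{eq:peel}. On $t\ge1/k$ we have, uniformly,
\begin{equation}\label{eq:tz}
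tz_q(t)=(1+o(1))\frac{d_{n,q}}{q!\,n}Z_{n,q}(t).
\end{equation}
It remains to expand the deterministic function $\mathcal H_n$. Below, $o(\cdot)$
refers to $n\to\infty$ and $z\to0$.

\subsubsection{Proof of Theorem~\ref{thm:S}}

The formula for $\gamma_n-\gamma=\gamma\Lambda_0(w_n)/p$ follows from
\eqref{eq:KS}. By \eqref{eq:xi} and \eqref{eq:KS},
\[
\xi_{n,q}=\frac{\gamma\Lambda_q(w_n)-(\gamma_n-\gamma)T_q(w_n)}p
=A^*(u_n)\big(\mu\kappa_q(\alpha+\rho)-\mu\kappa_q(\alpha)+o(1)\big).
\]
As $d_{n,q}=o(d_{n,1})$ for $q\ge2$, Theorem~\ref{thm:R} gives the first expansion.

For the second, note that $\log(T^z(w_n)/p)=\sum_{q\ge1}z_q\kappa_q(\alpha)+o(|z|)$.
By \eqref{eq:vM}, $w(z)-w_n=\gamma\sum_{q\ge1}z_q\kappa_q(\alpha)+o(|z|)$. Hence
\eqref{eq:H} and \eqref{eq:KS} give
\begin{align*}
\mathcal H_n(z)-\gamma_n
&=\frac\gamma p\Big(\sum_{q=1}^mz_q\Lambda_q(w(z))-\int_{w_n}^{w(z)}K_0\Big)\\
&=A^*(u_n)\Big(\mu\sum_{q=1}^mz_q\Big(\kappa_q(\alpha+\rho)
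-\frac{\alpha+\rho}\alpha\kappa_q(\alpha)\Big)+o(|z|)\Big).
\end{align*}
Now apply Proposition~\ref{prop:hill} and \eqref{eq:tz}. \qed

\subsubsection{Proof of Theorem~\ref{thm:E}}

Let
\[
\chi=\beta^2(z_2-z_1^2/2),\qquad
\mathsf r=|z_1|^3+|z_1z_2|+z_2^2+\sum_{q=3}^m|z_q|,
\]
and note that $\chi^2\le C\mathsf r$ for small $z$. For $f\in\{T_0,\Lambda_0\}$ let
$[f]=\max_{q\le m+3}\sup_{|w-w_n|\le1}|f^{(q)}(w)|$. By \eqref{eq:KE}, $[T_0]=O(p)$
and $[\Lambda_0]=o(p)$. Also by \eqref{eq:KE}, the functions $T^z$ and $\Lambda^z$
are of the form $f^z=f+\sum_{q=1}^mz_q(-\beta)^qf^{(q)}$. Taylor's formula gives,
for $|w-w_n|\le1/2$ and small $z$,
\begin{equation}\label{eq:taylor}
f^z(w+\beta z_1)=f(w)+\chi f''(w)+O(\mathsf r\,[f]).
\end{equation}
Put $\widetilde w=w(z)-\beta z_1$. For $f=T_0$, \eqref{eq:taylor} reads
$T_0(w_n)=T_0(\widetilde w)+\chi T_0''(\widetilde w)+O(\mathsf rp)$. Since
$|T_0'|\asymp p$ near $w_n$, we get first $\widetilde w-w_n=O(|\chi|+\mathsf r)$ and
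then
\[
\widetilde w-w_n=-\chi\,T_0''(w_n)/T_0'(w_n)+O(\mathsf r).
\]
Insert this in \eqref{eq:taylor} with $f=\Lambda_0$. By \eqref{eq:H},
\begin{equation}\label{eq:H2}
\mathcal H_n(z)-\gamma_n=\frac{\gamma\chi}p
\Big(\Lambda_0''-\Lambda_0'\frac{T_0''}{T_0'}\Big)(w_n)
+O\Big(\mathsf r\,\frac{[\Lambda_0]}p\Big).
\end{equation}

By the Cauchy--Schwarz inequality, $d_{n,1}^2\le nd_{n,2}$. Moreover,
$d_{n,q}\le Cd_{n,2}$ for $q\ge3$. So \eqref{eq:tz}, \eqref{eq:Smax} and
\eqref{eq:peel} show that $tz_1(t)^2$ and $t|z_q(t)|$, $q\ge2$, are uniformly
$O_P(d_{n,2}/n)$. Since $[\Lambda_0]=o(p)$, the first expansion follows from
\eqref{eq:H2} and Proposition~\ref{prop:hill}. If $\sum_i\gamma_Y(i)^2<\infty$, then
$\sqrt k\,d_{n,2}/n=O(\sqrt p)$, which completes part 1.

Now assume (S) and $\sum_i\gamma_Y(i)^2=\infty$. By \eqref{eq:KS} and \eqref{eq:KE},
\[
\gamma\Lambda_0^{(q)}(w_n)/p=A^*(u_n)\big(\mu(-\alpha-\rho)^q+o(1)\big),\qquad
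[\Lambda_0]=O(pA^*(u_n)).
\]
As $T_0''/T_0'\to-\alpha$, \eqref{eq:H2} becomes
\[
\mathcal H_n(z)-\gamma_n=A^*(u_n)\big((\mu\rho(\alpha+\rho)+o(1))\chi+O(\mathsf r)\big).
\]
At $z=z(t)$ we have $t\chi=\beta^2d_{n,2}(Z_{n,*}(t)+o_P(1))/(2n)$. Also
$t\,\mathsf r=o_P(d_{n,2}/n)$, because $z(t)\to0$ uniformly and
$d_{n,q}=o(d_{n,2})$ for $q\ge3$. This proves the second expansion.

Finally, $d_{n,1}^2/(nd_{n,2})\to c_D$. For $D<1/2$ this follows from
\[
d_{n,q}^2\sim\frac{2\,q!\,n^{2-qD}L_\gamma(n)^q}{(1-qD)(2-qD)},\qquad q=1,2.
\]
For $D=1/2$ we have $c_D=0$, and it follows from
$L_\gamma(n)^2=o(\sum_{i\le n}L_\gamma(i)^2/i)$. The joint convergence is now a
consequence of Theorem~\ref{thm:main}; the second bound in \eqref{eq:peel} controls
$Z_{n,1}(t)^2/t$ near $t=0$. \qed

\subsection{Proof of Corollaries~\ref{cor:conj}, \ref{cor:test} and \ref{cor:34},
and of \eqref{eq:sub}}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
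We have $\lambda_{n,1}=o(\sqrt kA^*(u_n))$. By Theorem~\ref{thm:S}, both normalized
estimators therefore equal
$\gamma\BB_n(t)+o_P(1)+\sqrt kA^*(u_n)(\mu t+o_P(1))$. Moreover, $\mu\ne0$ if
$a\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:test}]
Let $Q_n(t)$ be the left-hand side of the relevant expansion. Since
$\lambda_n/\sqrt k\to0$, the estimator at $t=1$ is consistent. So
$\sqrt k\,\Gamma=(\alpha+o_P(1))\|Q_n^\circ\|$. This gives the limit for
$\lambda_n\to\lambda<\infty$. It also gives
$\sqrt k\,\Gamma/\lambda_n\Rightarrow\alpha|v|\,\|Z^\circ\|$ if
$\lambda_n\to\infty$.

We claim that $\|Z^\circ\|>0$ almost surely. Fix $t\in(t_0,1)$. If $Z$ is $Z_1$, or
$Z_*$ with $D=1/2$, then $Z^\circ(t)$ is a nondegenerate normal variable. If $Z=Z_*$
and $D<1/2$, then $Z^\circ(t)$ lies in a finite sum of Wiener chaoses and has mean
$-c_D(t^{1-D}-t)\ne0$. Such a variable is constant or has a density \citep{Shi}.
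The claim follows, and with it the divergence for $v\ne0$ and
$\lambda_n\to\infty$.

For a deterministic function $f$ with $\|f\|>0$, the symmetry of $\BB^\circ$ gives
\[
\E\|\BB^\circ+f\|=\tfrac12\E\big(\|\BB^\circ+f\|+\|\BB^\circ-f\|\big)
\ge\E\max\{\|\BB^\circ\|,\|f\|\}>\E\|\BB^\circ\| .
\]
Conditioning on $Z$, we see that for $v\lambda\ne0$ the limit law differs from that
of $\|\BB^\circ\|$. If $\lambda_n\not\to0$, apply these results along a subsequence
with a limit in $(0,\infty]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:34}]
The first assertion follows from part 1 of Theorem~\ref{thm:E}, as in the previous
proof. In the second case $v_*\ne0$ and
$\lambda_{n,2}=\bar F(u_n)^{1/2}A^*(u_n)\,d_{n,2}/\sqrt n$, where
$d_{n,2}/\sqrt n\to\infty$. If $u_n\to\infty$ slowly enough, then $k_n\to\infty$ and
$\lambda_{n,2}\to\infty$. Apply Corollary~\ref{cor:test}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:sub}]
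Let $\xi_q(w)=\Cov(\log X_1,H_q(Y_1)\mid X_1>e^w)$. For $w\ge0$ we have
$\int_w^\infty T_q-\gamma T_q(w)=T_0(w)\xi_q(w)$, with $\xi_0=0$. So \eqref{eq:N}
and \eqref{eq:BM} give, for $w=w_n$ and for $w=\widehat w_1=w_n+o_P(1)$,
\[
\int_w^\infty\N_1-\gamma\N_1(w)=\sqrt k\big(\gamma\BB_n(1)+o_P(1)\big)
+T_0(w)\sum_{q=1}^m\frac{\xi_q(w)}{q!}S_q(n).
\]
There are no ties. Hence the left-hand side is $\N_1(w)=k(1+o_P(1))$ times the error
of the respective estimator.

Define $y$ by $\bar\Phi(y)=e^{-\alpha w}$. Given $X_1>e^w$, the variable
$\mathcal E=\alpha(\log X_1-w)$ is standard exponential, and
$\bar\Phi(Y_1)=\bar\Phi(y)e^{-\mathcal E}$. By Mills' ratio,
$0\le y(Y_1-y)\le\mathcal E$, and $y(Y_1-y)\to\mathcal E$ as $w\to\infty$. Thus
$\xi_1(w)\sim\gamma/y\sim\gamma(2\alpha w)^{-1/2}$ and $\xi_q(w)=O(w^{q/2})$. Now
$\alpha w_n=\log(n/k)\le\log n$, while $d_{n,q}/d_{n,1}$ decays polynomially for
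$q\ge2$. So the terms with $q\ge2$ are negligible, and \eqref{eq:sub} follows.
\end{proof}

\section{Appendix: Gaussian estimates and regular variation}

We use the hypercontractive inequality \citep[Chapter 5]{Janson}
\begin{equation}\label{eq:hyper}
\|F\|_b\le(b-1)^{d/2}\|F\|_2,\qquad F\in\mathcal P_d,\ b\ge2.
\end{equation}
For Potter's bounds and Karamata's theorem see \citet[Sections 1.5--1.6]{BGT}.

\begin{lemma}\label{lem:gauss}
Let $0\le\pi\le1$, and let $h$ be a measurable function with $0\le h\le1$ and
$\E h(Y_1)\le\pi$.
\begin{itemize}
\item[(a)] If $\Upsilon$ is a random variable with $0\le\Upsilon\le1$ and
$\E\Upsilon\le\pi$, then
$|\E[\Upsilon H_q(Y_1)]|\le\pi^{1-1/b}(b-1)^{q/2}\sqrt{q!}$ for all $b\ge2$. In
particular, $|\E[\Upsilon H_q(Y_1)]|\le C\pi^{1-\theta/2}$ for $q\le m$.
\item[(b)] If $(Y,Y')$ is Gaussian with standard marginals and correlation
$\omega'\in(-1,1)$, then $\|\E[h(Y)\mid Y']\|_2^2\le C\pi^{1+\epsilon}$, where
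$C,\epsilon>0$ depend only on $\omega'$.
\item[(c)] $\Var\sum_{j=1}^Nh(Y_j)\le C\big(N\pi+N^{-\theta}(N\pi)^{2-\theta}\big)$.
\item[(d)] Let $b>2$, and let $\Sigma(N')$ be the partial sums of a stationary
sequence. If $\|\Sigma(N')\|_b\le K\sqrt{N'}$ for all $N'\le N$, then
$\|\max_{N'\le N}|\Sigma(N')|\|_b\le C_bK\sqrt N$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from H\"older's inequality and \eqref{eq:hyper}; for its last claim
take $b=2/\theta$. Let $J_q=\E[h(Y_1)H_q(Y_1)]$. In (b), the squared norm equals
\[
\sum_q\omega'^{\,2q}J_q^2/q!\le\pi^{2-2/b}\sum_q\big(\omega'^{\,2}(b-1)\big)^q,
\]
and we choose $b>2$ with $\omega'^{\,2}(b-1)<1$. In (c), the variance equals
$\sum_{q\ge1}J_q^2\Var S_q(N)/q!^2$. For $q>m$ use
$\Var S_q(N)\le q!\,N\sum_i|\gamma_Y(i)|^{m+1}$ and $\sum_qJ_q^2/q!\le\pi$. For
$q\le m$ use (a) and $d_{N,q}\le CN^{1-\theta}$. In (d), each $\Sigma(N')$ is a sum
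of at most one dyadic block of each length $2^l\le N$, and there are at most
$N2^{-l}$ blocks of that length. So the norm is at most
$K\sum_{2^l\le N}(N2^{-l})^{1/b}2^{l/2}\le C_bK\sqrt N$.
\end{proof}

Since $d_{N,q}^2/N$ is nondecreasing, \eqref{eq:hyper} and (d) give, for
$1\le q\le m$ and $N\le n$,
\begin{equation}\label{eq:Smax}
\Big\|\max_{N'\le N}|S_q(N')|\Big\|_4\le Cd_{N,q}
\le C\min\big\{N^{1-\theta},\sqrt{N/n}\,d_{n,q}\big\}.
\end{equation}
Potter's bounds give $d_{N,1}/d_{n,1}\le C(N/n)^{1/2+(1-D)/4}$ for $N\le n$. Summing
\eqref{eq:Smax} over dyadic blocks, we obtain
\begin{equation}\label{eq:peel}
\E\sup_{N\ge N_0}\frac{|S_q(N)|}N\le CN_0^{-\theta},\qquad
\E\sup_{0<t\le t_1}\frac{|Z_{n,1}(t)|}{\sqrt t}\le Ct_1^{(1-D)/4}.
\end{equation}

\begin{lemma}\label{lem:nocancel}
Let $G_n$ be $\gamma\BB_n(1)$, or $b_nW_n(x_n,1)$ with convergent sequences $b_n$
and $x_n$, and let $G$ be its limit. If $F_n\in\mathcal P_m$ is centered and
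$G_n+F_n\Rightarrow V$, then $\E F_n^2\to\E V^2-\E G^2$.
\end{lemma}

\begin{proof}
The sequence $F_n$ is tight. By \eqref{eq:hyper} and the Paley--Zygmund inequality,
$\PP(|F_n|\ge\|F_n\|_2/2)$ is bounded below. So $F_n$ is bounded in $L^2$, and then
in $L^4$. Along any subsequence on which $F_n\Rightarrow F$,
Theorem~\ref{thm:main} shows that $V$ has the law of $G+F$ with independent
summands. Hence $\E F_n^2\to\E F^2=\E V^2-\E G^2$.
\end{proof}

The last lemma is a form of the lemma of \cite{Br}.

\begin{lemma}\label{lem:breiman}
Let $\phi>0$ be regularly varying with index $-\alpha'<0$, and let
$\E\sigma^{\alpha'+\delta}(Y_1)<\infty$ for some $\delta>0$. Let $f$ be bounded and
measurable on $(0,\infty]$, with $f(\infty)=0$ and $f(x)/\phi(x)\to a'$. Then, for
all $q\ge0$,
\[
\frac{\E[H_q(Y_1)f(x/\sigma(Y_1))]}{\phi(x)}\to
a'\,\E[H_q(Y_1)\sigma^{\alpha'}(Y_1)],\qquad x\to\infty .
\]
\end{lemma}

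\begin{proof}
By Potter's bounds, there is $x_1$ such that
$|f(x/y)|\le C\phi(x)(1+y^{\alpha'+\delta/2})$ whenever $x\ge x_1$ and $x/y\ge x_1$.
If $x\ge x_1>x/y$, the same bound holds, because $f$ is bounded and
$1/\phi(x)\le Cx^{\alpha'+\delta/2}\le C(x_1y)^{\alpha'+\delta/2}$. By H\"older's
inequality, $|H_q(Y_1)|\sigma^{\alpha'+\delta/2}(Y_1)$ is integrable. Dominated
convergence gives the result.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem[Bai and D\"uker(2025)]{BD} Bai, S. and D\"uker, M.-C. (2025). On extremes
for Gaussian subordination. arXiv:2510.10578.
\bibitem[Bai and Taqqu(2013)]{BT} Bai, S. and Taqqu, M. S. (2013). Multivariate
limit theorems in the context of long-range dependence. \emph{J. Time Series
Anal.} 34, 717--743.
\bibitem[Betken et al.(2023)]{BGK} Betken, A., Giraudo, D. and Kulik, R. (2023).
Change-point tests for the tail parameter of long memory stochastic volatility
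time series. \emph{Statist. Sinica} 33, 2017--2039. arXiv:2006.02667.
\bibitem[Bilayi-Biakana et al.(2019)]{BIK} Bilayi-Biakana, C., Ivanoff, G. and
Kulik, R. (2019). The tail empirical process for long memory stochastic volatility
models with leverage. \emph{Electron. J. Stat.} 13, 3453--3484.
\bibitem[Bingham et al.(1987)]{BGT} Bingham, N. H., Goldie, C. M. and Teugels,
J. L. (1987). \emph{Regular Variation}. Cambridge University Press.
\bibitem[Breidt et al.(1998)]{BCL} Breidt, F. J., Crato, N. and de Lima, P.
(1998). The detection and estimation of long memory in stochastic volatility.
\emph{J. Econometrics} 83, 325--348.
\bibitem[Breiman(1965)]{Br} Breiman, L. (1965). On some limit theorems similar to
the arc-sin law. \emph{Theory Probab. Appl.} 10, 323--331.
\bibitem[Breuer and Major(1983)]{BM} Breuer, P. and Major, P. (1983). Central limit
theorems for non-linear functionals of Gaussian fields. \emph{J. Multivariate
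Anal.} 13, 425--441.
\bibitem[Dehling and Taqqu(1989)]{DT} Dehling, H. and Taqqu, M. S. (1989). The
empirical process of some long-range dependent sequences with an application to
$U$-statistics. \emph{Ann. Statist.} 17, 1767--1783.
\bibitem[Dobrushin and Major(1979)]{DM} Dobrushin, R. L. and Major, P. (1979).
Non-central limit theorems for non-linear functionals of Gaussian fields.
\emph{Z. Wahrsch. Verw. Gebiete} 50, 27--52.
\bibitem[Hall and Heyde(1980)]{HallHeyde} Hall, P. and Heyde, C. C. (1980).
\emph{Martingale Limit Theory and Its Application}. Academic Press.
\bibitem[Hill(1975)]{Hill} Hill, B. M. (1975). A simple general approach to
inference about the tail of a distribution. \emph{Ann. Statist.} 3, 1163--1174.
\bibitem[Ho and Hsing(1996)]{HH96} Ho, H.-C. and Hsing, T. (1996). On the
asymptotic expansion of the empirical process of long-memory moving averages.
\emph{Ann. Statist.} 24, 992--1024.
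\bibitem[Hoga(2017)]{Hoga} Hoga, Y. (2017). Change point tests for the tail index
of $\beta$-mixing random variables. \emph{Econometric Theory} 33, 915--954.
\bibitem[Janson(1997)]{Janson} Janson, S. (1997). \emph{Gaussian Hilbert Spaces}.
Cambridge University Press.
\bibitem[Kulik and Soulier(2011)]{KS} Kulik, R. and Soulier, P. (2011). The tail
empirical process for long memory stochastic volatility sequences.
\emph{Stochastic Process. Appl.} 121, 109--134.
\bibitem[McLeish(1974)]{McL} McLeish, D. L. (1974). Dependent central limit
theorems and invariance principles. \emph{Ann. Probab.} 2, 620--628.
\bibitem[Nourdin and Nualart(2020)]{NN} Nourdin, I. and Nualart, D. (2020). The
functional Breuer--Major theorem. \emph{Probab. Theory Related Fields} 176,
203--218.
\bibitem[Quintos et al.(2001)]{QFP} Quintos, C., Fan, Z. and Phillips, P. C. B.
(2001). Structural change tests in tail behaviour and the Asian crisis.
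\emph{Rev. Econom. Stud.} 68, 633--663.
\bibitem[Scheffel et al.(2026)]{SOS} Scheffel, I., Oesting, M. and Stupfler, G.
(2026). Central limit theory for peaks-over-threshold partial sums of long memory
linear time series. \emph{Stochastic Process. Appl.} 197, 104929.
\bibitem[Shigekawa(1980)]{Shi} Shigekawa, I. (1980). Derivatives of Wiener
functionals and absolute continuity of induced measures. \emph{J. Math. Kyoto
Univ.} 20, 263--289.
\bibitem[Sly and Heyde(2008)]{SH} Sly, A. and Heyde, C. (2008). Nonstandard limit
theorem for infinite variance functionals. \emph{Ann. Probab.} 36, 796--805.
\bibitem[Taqqu(1979)]{Taqqu} Taqqu, M. S. (1979). Convergence of integrated
processes of arbitrary Hermite rank. \emph{Z. Wahrsch. Verw. Gebiete} 50, 53--83.
\end{thebibliography}

\end{document}
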